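\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\def\bfs{{\mathbf s}}
\def\bfu{{\mathbf u}}
\def\bfv{{\mathbf v}}
\def\bfw{{\mathbf w}}
\def\bfx{{\mathbf x}}
\def\bfz{{\mathbf z}}

\title{Sparse Recovery over a Line and a Ring:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a line or a ring, an additive measurement can only sum consecutive entries of the unknown vector. Wang, Xu, Mallada and Tang proved that $n+1-\lfloor\frac{n+1}{k+1}\rfloor$ sliding-window sums recover every $k$-sparse vector of length $n$ by $\ell_1$-minimization, that this number is the minimum for a line, and that it is within one of the minimum for a ring. This paper gives a short, self-contained proof of the whole theorem. The partial sums of a non-zero null vector travel between their minimum and their maximum at least $2k+1$ times, which gives recovery. With fewer measurements, a $0$-$1$ sequence of partial sums exhibits two sparse vectors that cannot be told apart. The ring reduces to the line by taking complements.
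\end{abstract}

\section{Introduction}\label{sec:intro}

A network operator can often observe the total delay along a route more easily than the delays of its individual links. When only a few links are congested, inferring the link delays from such totals is a sparse recovery problem in which the topology decides which sums are available \cite{XMT11}. Wang, Xu, Mallada and Tang \cite{WXMT15} model this by placing the unknowns on the nodes of a graph and allowing sums over connected sets of nodes.

Their exact result, Theorem 1 of \cite{WXMT15}, concerns the line and the ring.\footnote{Theorem numbers and descriptions of proofs refer to the arXiv version of \cite{WXMT15}.} It determines the minimum number of measurements for a line, attains it with a construction that can be decoded by $\ell_1$-minimization, and shows that a ring saves at most one measurement. The case of one non-zero entry had been treated in \cite{HPWYC07,TWHR11}. The conference paper \cite{WXMT12} proves by induction that sliding windows identify sparse vectors, without $\ell_1$ recovery or optimality. Felzenszwalb \cite{F24} later studied recovery from the same sliding-window matrix through its null space, in the setting of deconvolution. We know of no proof of the full theorem other than the one in \cite{WXMT15}.

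Our contributions are the following.

\noindent{\bf (1)} We prove the full theorem in three short steps that invoke no outside result. Recovery comes from counting the oscillations of a sequence of partial sums. The lower bound uses the same sequences and no linear algebra. The ring needs no counting argument of its own. (Section \ref{sec:line})

\noindent{\bf (2)} We show that the oscillation count applies to every design on a line, and that it yields $\ell_1$ recovery as soon as sparse $0$-$1$ vectors can be distinguished. This extension is not used in the main proof. (Section \ref{sec:more})

\section{Model and Problem Formulation}\label{sec:model}

Fix integers $1\le k\le n$. The \emph{line} has nodes $1,\dots,n$ and edges $(i,i+1)$ for $i<n$, and the \emph{ring} has the additional edge $(n,1)$. Node $i$ carries an unknown real number $x_i$. The vector $\bfx$ is \emph{$k$-sparse} if at most $k$ of its entries are non-zero. As in \cite{WXMT15}, measurements are non-adaptive and obey two rules.

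\noindent{\bf (A1)}: The nodes in a measurement induce a connected subgraph.

\noindent{\bf (A2)}: A measurement returns the sum of $x_i$ over its nodes.

On the line, the feasible sets are therefore the \emph{intervals} $\{a+1,\dots,b\}$ with $0\le a<b\le n$. On the ring, they are the intervals and their non-empty complements.

A family of measurements is recorded in a $0$-$1$ matrix $A$ with one row per measurement. It \emph{identifies all $k$-sparse vectors} if $\bfx\mapsto A\bfx$ is injective on those vectors. Let $M^L_{k,n}$ and $M^R_{k,n}$ be the least number of measurements that achieve this on the line and on the ring. We say that \emph{$\ell_1$-minimization recovers $\bfx$} if $\bfx$ is the only solution of
\begin{equation}\label{eqn:ell1}
\min_{\bfz}\|\bfz\|_1\quad\textrm{s.t. } A\bfz=A\bfx .
\end{equation}

\section{Sparse Recovery over a Line and a Ring}\label{sec:line}

\subsection{Construction and Optimality}

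Let $t=\lfloor\frac{n+1}{k+1}\rfloor\ge1$, that is,
\begin{equation}\label{eqn:t}
(k+1)t\le n+1<(k+1)(t+1).
\end{equation}
The construction of \cite{WXMT15} measures all $n+1-t$ intervals of length $t$. Let $A$ denote its matrix.

\begin{theorem}[Theorem 1 of \cite{WXMT15}]\label{thm:main}
The matrix $A$ identifies all $k$-sparse vectors on a line or a ring with $n$ nodes, and $\ell_1$-minimization (\ref{eqn:ell1}) recovers each of them. In addition,
\begin{equation}\label{eqn:tight}
M^L_{k,n}=n+1-\Big\lfloor\frac{n+1}{k+1}\Big\rfloor\le M^R_{k,n}+1 .
\end{equation}
\end{theorem}

The proof views a vector $\bfw\in\mathbb{R}^n$ as the \emph{steps} $w_i=s_i-s_{i-1}$ of a sequence $\bfs=(s_0,\dots,s_n)$, for instance its sequence of partial sums. Measuring $\bfw$ on an interval then gives
\begin{equation}\label{eqn:key}
w_{a+1}+\cdots+w_b=s_b-s_a .
\end{equation}
For example, when $k=2$ and $n=8$, we have $t=3$, and the steps of
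\[
\bfs=(0,2,1,\;0,2,1,\;0,2,1)
\]
form a null vector of $A$. This sequence makes $5=2k+1$ trips between its extreme values $0$ and $2$.

\begin{proof}(of Theorem \ref{thm:main})

\textit{Step 1: Recovery.} Let $\bfx$ be $k$-sparse, let $\bfz\ne\bfx$ satisfy $A\bfz=A\bfx$, and let $\bfs$ have steps $\bfw=\bfz-\bfx$. Put $h=\max_i s_i-\min_i s_i>0$. By (\ref{eqn:key}), $\bfs$ has period $t$. It therefore takes its two extreme values, in some order, at indices $0\le p<q\le t-1$, and it alternates between them along
\[
p<q<p+t<q+t<\cdots<p+kt<q+kt .
\]
These $2k+2$ indices are at most $n$ by (\ref{eqn:t}). Since $\|\bfw\|_1$ is the total distance that $\bfs$ travels,
\begin{equation}\label{eqn:trips}
\|\bfw\|_1\ge(2k+1)h .
\end{equation}
No step is longer than $h$, so $|z_i|\ge|x_i|-|w_i|\ge|x_i|+|w_i|-2h$. Use this at the at most $k$ indices with $x_i\neq0$, and use $|z_i|=|x_i|+|w_i|$ at the others. Summing gives
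\begin{equation}\label{eqn:gain}
\|\bfz\|_1\ge\|\bfx\|_1+\|\bfw\|_1-2kh\ge\|\bfx\|_1+h .
\end{equation}
Thus $\bfx$ is the only solution of (\ref{eqn:ell1}). In particular, $A\bfx$ determines $\bfx$ among $k$-sparse vectors. The rows of $A$ are feasible on both the line and the ring.

\textit{Step 2: Fewer measurements fail on a line.} Take at most $n-t$ intervals. Start with the indices $0,\dots,n$ in separate classes, and for each interval $\{a+1,\dots,b\}$ merge the classes of $a$ and $b$. At least $t+1\ge2$ classes remain, so by (\ref{eqn:t}) the smallest class $C$ has at most $k$ elements. Let $\bfs$ be $1$ on $C$ and $0$ elsewhere. Its step vector $\bfw$ is non-zero, and every measurement of $\bfw$ vanishes by (\ref{eqn:key}). Write $\bfw=\bfu-\bfv$, where the $0$-$1$ vectors $\bfu$ and $\bfv$ mark the steps into $C$ and out of $C$. Each has at most $|C|\le k$ ones, so $\bfu$ and $\bfv$ are different $k$-sparse vectors with equal measurements. With Step 1, this gives $M^L_{k,n}=n+1-t$.

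\textit{Step 3: The ring.} In an optimal design for the ring, replace each set that is not an interval by its complement, and add the interval $\{1,\dots,n\}$. The new measurements are feasible on the line, and they determine the old ones by subtraction. Hence $M^L_{k,n}\le M^R_{k,n}+1$.
\end{proof}

\subsection{Comparison with the Earlier Proof}

For recovery, \cite{WXMT15} quotes the null space condition and works with the entries of $\bfw$. It sets $t=1$ aside, shows that the entries are periodic, and bounds the largest entry by half the $\ell_1$-norm of one period. Adding $k$ periods yields only a weak inequality, so a further argument shows that the leftover entries cannot all vanish. The single count (\ref{eqn:trips}) replaces this chain of estimates. It needs no case distinction, and strictness is just $2k+1>2k$. The passage from (\ref{eqn:trips}) to (\ref{eqn:gain}) is the usual triangle inequality behind the null space condition \cite[Ch.~4]{FR13}.

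For the lower bound, the count of classes in Step 2 is the count of connected components in \cite{WXMT15}, and that idea belongs to its authors. They reach it by passing from identification to the independence of any $2k$ columns, then to the independence of any $k$ columns of a difference matrix, and then reading that matrix as an oriented incidence matrix. Step 2 omits these stages and writes down the two confusable vectors. This also shows that the lower bound holds when the signal is known to be a $0$-$1$ vector.

For the ring, \cite{WXMT15} builds a second difference matrix and a second graph, and counts again. Step 3 compares the two problems directly, without knowing either optimum. Complementing rows to turn circular runs of ones into consecutive runs is a device of Tucker \cite{T71}, and the identity (\ref{eqn:key}) is folklore.

\section{Further Consequences}\label{sec:more}

\subsection{Lower Bound for a Ring}

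The proof in \cite{WXMT15} passes through a bound for the ring that is stronger than (\ref{eqn:tight}) by one when $k+1$ divides $n+1$. It is not part of Theorem \ref{thm:main}, but our argument gives it too.

\begin{prop}[\cite{WXMT15}]
$M^R_{k,n}\ge n-\lfloor\frac{n}{k+1}\rfloor$.
\end{prop}

\begin{proof}
If $k=n$, every vector is $k$-sparse and $n$ measurements are needed, so let $k<n$. Convert an optimal ring design as in Step 3, and form the classes of Step 2. Their number $c$ is at least $n-M^R_{k,n}$, so it suffices to show that $(k+1)c\le n$. This is clear for $c=1$. For $c\ge2$, the argument of Step 2 shows that every class has at least $k+1$ elements. The indices $0$ and $n$ share a class, and that class needs at least $k+2$ elements, because no step enters $0$ and no step leaves $n$. Thus $(k+1)c+1\le n+1$.
\end{proof}

\subsection{Arbitrary Measurements on a Line}

Zhao et al.\ \cite{ZKVRM18} showed that identification and $\ell_1$ recovery hold up to the same sparsity when the measurement matrix is the incidence matrix of a graph. Counting oscillations level by level, as in the classical coarea formula, gives the analogous fact for intervals.

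\begin{prop}
Let the rows of $B$ be indicator vectors of intervals. If $B$ is injective on $k$-sparse $0$-$1$ vectors, then $\ell_1$-minimization with $B$ recovers every real $k$-sparse vector.
\end{prop}

\begin{proof}
Let $B\bfw=\mathbf 0$ with $\bfw\ne\mathbf 0$, and define $\bfs$ and $h$ as in Step 1. Fix a level $\theta$ with $\min_i s_i\le\theta<\max_i s_i$, and consider the sequence that is $1$ where $s_i>\theta$ and $0$ elsewhere. It is not constant, and it inherits every equality $s_a=s_b$, so by (\ref{eqn:key}) its steps form a non-zero null vector of $B$. Its up-steps and down-steps alternate. If there were at most $2k$ of them in total, there would be at most $k$ of each kind, and they would mark two different $k$-sparse $0$-$1$ vectors with equal measurements. Hence $\bfs$ crosses each such level at least $2k+1$ times. The levels crossed by step $i$ form an interval of length $|w_i|$, so integrating over $\theta$ gives (\ref{eqn:trips}). Then (\ref{eqn:gain}) follows as before.
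\end{proof}

\section{Conclusion}

In terms of partial sums, a vanishing measurement on a line says that two terms of a sequence are equal. Sliding windows of length $t$ force a non-constant sequence to cross its range $2k+1$ times, whereas any $n-t$ intervals admit a non-constant $0$-$1$ sequence with at most $k$ ones. These two facts come from the two inequalities in (\ref{eqn:t}). Together with complementation, they prove the theorem of Wang, Xu, Mallada and Tang. We have not determined which of the at most two remaining values $M^R_{k,n}$ takes in general.

\end{document}
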